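\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,titlesec,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{construction}{Construction}[section]
\newtheorem{theorem}[construction]{Theorem}
\newtheorem{lemma}[construction]{Lemma}
\newtheorem{corollary}[construction]{Corollary}
\titleformat*{\section}{\normalsize\bfseries\filcenter}
\titleformat*{\subsection}{\normalsize\bfseries}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Explicit formulas for some examples in quantitative symplectic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hicks and Mak used Lagrangian cobordisms to show that the integral product tori do not form a maximal packing of the polydisk $P(a,b)$ when $a>2$ and $b>1$. We reprove this by writing down the extra torus. It is the image of a product of circles under two shears, and its disjointness from the packing is a quadratic inequality. We also give short proofs of their results on Lagrangian links, on non-orientable Lagrangians in $S^2\times S^2$, and on cobordisms between isotopic Lagrangians. The last two are slightly strengthened.
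\end{abstract}

\section{Introduction}

Many questions in symplectic geometry ask whether a Lagrangian fits into a prescribed region, and how the answer depends on the areas involved. Holomorphic curves supply obstructions, which then have to be compared with examples. Hicks and Mak \cite{HM} built examples for three such problems by gluing Lagrangian cobordisms and keeping track of their shadows.

This paper obtains their results from formulas in action-angle coordinates. Our main purpose is the proof for Problem I, which takes less than a page. No result of \cite{HM} is used.

\subsubsection*{Problem I: Packing Lagrangian Tori}

A Lagrangian $L\subset X$ is \emph{integral} if every class in $H_2(X,L;\ZZ)$ has integer area. The polydisk
\[P(a,b)=\{\pi|z_1|^2<a,\ \pi|z_2|^2<b\}\subset\CC^2\]
contains the disjoint integral tori
\[L(m,n)=\{\pi|z_1|^2=m,\ \pi|z_2|^2=n\},\]
indexed by the positive integers $m<a$ and $n<b$. This packing is \emph{maximal} if its complement contains no integral Lagrangian torus. Hind and Kerman proved the following.
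\begin{description}
\item[Obstruction {\cite[Theorem 1.1]{HK}}:] The packing is maximal when $a,b\in(1,2)$.
\item[Construction {\cite[Theorem 1.2]{HK}}:] It is not maximal when $a,b>2$.
\end{description}
Hicks and Mak showed that only one side of the polydisk needs to exceed $2$.

\begin{construction}[{\cite[Section 2]{HM}}]\label{t:packing}
Let $a>2$ and $b>1$. Some Hamiltonian isotopy with compact support in $P(a,b)$ moves $L(1,1)$ off all the tori $L(m,n)$. In particular, the packing is not maximal.
\end{construction}

Faisal \cite[Proposition 7]{Fa} has recently used this result to disprove a packing conjecture of Boustany.

The proof in \cite{HM} perturbs one torus of the packing, squeezes two suspension cobordisms into the resulting bigon, and glues them to two product pieces. A further argument identifies the Hamiltonian isotopy class of the result. We keep the underlying idea of that proof: a circle of area $1$ can be rocked slightly so that it clears each of two obstacles in turn. The squeezing and gluing are replaced by the single formula \eqref{eq:torus}. It comes from two Hamiltonian flows, so the torus is automatically embedded, Lagrangian, and in the right isotopy class.

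\subsubsection*{Problem II: Displacing Lagrangian Tori}

Write $S^2_A$ for the sphere of area $A$, and $K_a$ for the equator of $S^2_{2a}$. For $B,C>0$, let $\ul L_{B,C}\subset S^2_{2B+C}$ be a pair of circles that cuts the sphere into two disks of area $B$ and an annulus of area $C$. The question is whether a Hamiltonian isotopy can move a component of $\ul L_{B,C}\times K_a$ off the whole link.
\begin{description}
\item[Obstruction {\cite[Theorem 1.1]{MS}}:] This is impossible when $a<B-C$.
\end{description}

\begin{construction}[{\cite[Section 3]{HM}}]\label{t:link}
If $a>2(B-C)$, then each component of $\ul L_{B,C}\times K_a$ can be Hamiltonian displaced from $\ul L_{B,C}\times K_a$.
\end{construction}

We make no claim that the factor $2$ is sharp; see \cite{BK} and \cite[Section 1]{HK26} for later work on this range of parameters.

A finite union $\ul L$ of disjoint circles in a closed connected symplectic surface $\Sigma$ is a \emph{monotone link} if all components of $\Sigma\setminus\ul L$ have equal area. The case $B=C$ extends to this setting.

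\begin{construction}[{\cite[Section 3]{HM}}]\label{t:monotone}
Let $\ul L\subset\Sigma$ be a monotone link with at least two components, one of which, $L_1$, bounds a disk missing the others. For every $a>0$, the torus $L_1\times K_a$ can be Hamiltonian displaced from $\ul L\times K_a$ in $\Sigma\times S^2_{2a}$.
\end{construction}

\subsubsection*{Problem III: Constructing Lagrangian Submanifolds}

Let $\eta(\lambda)$ be the least non-orientable genus of an embedded Lagrangian in $S^2_\lambda\times S^2_1$ representing the mod $2$ class $\beta=[S^2_\lambda\times\{\mathrm{pt}\}]$. Evans \cite{Ev} asked how this number behaves as $\lambda$ grows.
\begin{description}
\item[Obstruction \cite{AE}:] No Lagrangian Klein bottle represents $\beta$ when $\lambda\ge2$.
\item[Construction {\cite[Lemma 2.9]{Ev}}:] $\eta(\lambda)\le20\ell+2$ when $\lambda<10\ell+2$.
\item[Construction {\cite[Section 4]{HM}}:] $\eta(\lambda)\le4n+2$ when $\lambda<2n$.
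\end{description}
Wrapping a Klein bottle $n$ times around the second sphere lowers the last bound by $4$.

\begin{construction}\label{t:genus}
If $n$ is a positive integer and $\lambda<2n$, then $\eta(\lambda)\le4n-2$.
\end{construction}

We also prove the following statement. It appears in \cite[Section 4]{HM} for orientable Lagrangians in compact manifolds.

\begin{theorem}\label{t:cobordant}
If two closed Lagrangian submanifolds of a symplectic manifold are Lagrangian isotopic, then they are Lagrangian cobordant.
\end{theorem}

As in \cite{HM}, the cobordism need not be orientable. For a general study of cobordisms of Lagrangian immersions through the $h$-principle, see \cite{RF}. Our proof does not use the $h$-principle.

\subsection{Background: Coordinates and Standard Facts}

We put $S^1=\RR/\ZZ$ and use coordinates $(x,\varphi,y,\theta)$ on $(\RR\times S^1)^2$, with $\omega=dx\wedge d\varphi+dy\wedge d\theta$. Hamilton's equations are
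\[\dot x=-H_\varphi,\qquad\dot\varphi=H_x,\qquad\dot y=-H_\theta,\qquad\dot\theta=H_y.\]
When moving a compact set, we tacitly cut off the Hamiltonian outside a neighborhood of its trace. On $S^2_A$ we use cylindrical coordinates, in which the action variable ranges over $[-A/2,A/2]$.

We need three standard facts. The first two follow from Moser's argument \cite{Mo}. Problem I uses only the first.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:disk} Two smooth closed disks of equal area in a connected symplectic surface without boundary are related by a compactly supported Hamiltonian isotopy.
\item\label{f:collar} A boundary circle of a compact connected symplectic surface has collars of every area smaller than the total area. A closed annulus has action-angle coordinates in which any given finite family of disjoint parallel circles, including the boundary, consists of level sets of the action.
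\item\label{f:surgery} A Lagrangian immersion of dimension $k\ge2$ that is an embedding outside a compact set has, after a small compactly supported Lagrangian perturbation, only finitely many transverse double points. Each of these can be removed by Lagrangian surgery \cite{Po91}, which takes place in an arbitrarily small ball and replaces two $k$-disks by $S^{k-1}\times[0,1]$.
\end{enumerate}

\section{Construction One: An explicit torus in $P(a,b)$}\label{sec:packing}

Let $W_\eps=\{|x|<\frac12+\eps,\ |y|<\eps\}\subset(\RR\times S^1)^2$. We want to move a torus inside $W_\eps$ off the two obstacles $\{x=\pm\frac12,\ y=0\}$. A first shear makes it reach each level $x=\pm\frac12$ for only some of the angles $\theta$ (Figure \ref{fig:band}). A second shear raises $y$ at those angles.

The first shear is a Lagrangian suspension \cite{PoBook} written in coordinates, as in the lifting step of symplectic folding \cite{LM}. The second is the familiar device of displacing along a function with no critical points on the relevant set; compare \cite{LS}.

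\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=6,yscale=1.7]
\fill[gray!25] plot[domain=0:1,samples=60] (\x,{0.54+0.16*cos(360*\x)})
 -- plot[domain=1:0,samples=60] (\x,{-0.54+0.16*cos(360*\x)}) -- cycle;
\draw[red] (0,0.5)--(1,0.5) node[right]{$x=1/2$};
\draw[red] (0,-0.5)--(1,-0.5) node[right]{$x=-1/2$};
\draw[dashed] (0,0.8)--(0,-0.8) node[below]{$\theta=0$};
\draw[dashed] (1,0.8)--(1,-0.8) node[below]{$\theta=1$};
\end{tikzpicture}
\caption{The projection of $T$ to the $(\theta,x)$-cylinder contains neither red circle.}
\label{fig:band}
\end{figure}

\begin{lemma}\label{l:torus}
For every $\eps>0$ there are a circle $\gamma$ bounding a disk of area $1$ in the annulus $\{|x|<\frac12+\eps\}$, and a compactly supported Hamiltonian isotopy of $W_\eps$ taking $\gamma\times\{y=0\}$ to a torus $T$, such that
\[T\cap\{y=0\}\subset\{|x|<\tfrac12\}.\]
\end{lemma}

\begin{proof}
Let $0<\delta\le\frac1{100}$. The rectangle $\{|x|<\frac12+\delta,\ |\varphi|<\frac12\}$ has area greater than $1$, so it contains a circle $\gamma$ enclosing area $1$. Apply to $\gamma\times\{y=0\}$ the time-one flow of $F$, followed by that of $G$, where
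\[F=-4\delta\varphi\cos2\pi\theta\quad(|\varphi|<\tfrac12),\qquad
G=\frac{10\delta}{\pi}\,(\sin4\pi\theta-8x\sin2\pi\theta).\]
The first flow fixes $\varphi$ and $\theta$, and the second fixes $x$ and $\theta$. Hence the image $T$ is parametrized by $(x_0,\varphi_0)\in\gamma$ and $\theta\in S^1$ through
\begin{equation}\label{eq:torus}
\begin{aligned}
x&=x_0+4\delta\cos2\pi\theta,\\
\varphi&=\varphi_0-\tfrac{80}{\pi}\,\delta\sin2\pi\theta,\\
y&=40\delta\,(4x\cos2\pi\theta-\cos4\pi\theta)-8\pi\delta\varphi_0\sin2\pi\theta.
\end{aligned}
\end{equation}
All displacements are $O(\delta)$, so the isotopy stays in $W_\eps$ when $\delta$ is small.

Take a point of $T$ with $|x|\ge\frac12$, and set $c=\sgn(x)\cos2\pi\theta$. The first line of \eqref{eq:torus} gives
\[\tfrac12\le|x|<\tfrac12+\delta+4\delta c.\]
Thus $c>-\frac14$ and $0\le4|x|-2<20\delta$, and so $4|x|c\ge2c-5\delta$. Since $1+2c-2c^2\ge\frac38$ on $[-\frac14,1]$, we get
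\[4x\cos2\pi\theta-\cos4\pi\theta=4|x|c+1-2c^2\ge\tfrac38-5\delta.\]
The last line of \eqref{eq:torus} now gives $y\ge\delta(15-200\delta-4\pi)\ge\delta(13-4\pi)>0$.
\end{proof}

\begin{proof}[Proof of Construction \ref{t:packing}]
Let $k<b$ be a positive integer, and take $0<\eps<\min\{\frac12,a-2,b-k\}$. Embed $W_\eps$ symplectically in $P(a,b)$ by
\[z_1=\sqrt{(x+3/2)/\pi}\;e^{2\pi i\varphi},\qquad z_2=\sqrt{(y+k)/\pi}\;e^{2\pi i\theta}.\]
Let $T_k$ be the image of $T$. On $T_k$, the quantity $\pi|z_2|^2$ is an integer only where $y=0$, and there $1<\pi|z_1|^2<2$ by Lemma \ref{l:torus}. So $T_k$ misses every $L(m,n)$.

By \ref{f:disk}, the image of $\gamma$ is Hamiltonian isotopic to $\{\pi|z_1|^2=1\}$ in the disk of area $a$. Therefore $T_k$ is Hamiltonian isotopic to $L(1,k)$ in $P(a,b)$, and in particular it is integral. The case $k=1$ is the assertion.
\end{proof}

The consequences drawn in \cite{HM} follow as well.

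\begin{corollary}
Let $a>2$. If $b>1$, then $L(1,1)$, $L(2,1)$ and $T_1$ are three disjoint integral tori in $P(a,b)$. If $b>2$, then adding $L(1,2)$, $L(2,2)$ and $T_2$ gives six. Each $T_k$ is Hamiltonian isotopic to $L(1,k)$.
\end{corollary}

\begin{proof}
It remains only to note that $\pi|z_2|^2<\frac32$ on $T_1$ and $\pi|z_2|^2>\frac32$ on $T_2$.
\end{proof}

\section{Construction Two: Displacing a component of a link}

For $\ul L_{B,C}$ we use the same first shear, with a larger amplitude. We then move the parts of the torus over the two circles of the link independently, as is done in \cite{HM} by perturbing one component of the link.

\begin{proof}[Proof of Construction \ref{t:link}]
If $B<C$, then \ref{f:disk} moves either circle into the annulus, so assume $B\ge C$. Choose cylindrical coordinates in which the two circles are $L_\pm=\{x=\pm C/2\}$ and $K_a=\{y=0\}$. Take $r$ slightly larger than $B/2$, so that $h=r-C/2>0$ satisfies
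\[4h<a,\qquad r+h<B+C/2.\]
Let $\gamma\subset\{|x|<r,\ |\varphi|<\frac12\}$ be a circle enclosing area $B$. By \ref{f:disk}, it is Hamiltonian isotopic to each of $L_\pm$. Since $4h<a$, there is a smooth function $u:S^1\to[-h,h]$ with $u(0)=-h$, $u(\frac12)=h$ and $|u'|<a$. The time-one flow of $-u(\theta)\varphi$ takes $\gamma\times K_a$ to
\[T=\{(x_0+u(\theta),\ \varphi_0,\ u'(\theta)\varphi_0,\ \theta):(x_0,\varphi_0)\in\gamma,\ \theta\in S^1\}.\]
Throughout this isotopy, $|x|<B+C/2$ and $|y|<a/2$.

Let $Z_\pm\subset S^2_{2a}$ be the projection of $T\cap(L_\pm\times S^2_{2a})$. On $T$ we have $x<C/2$ at $\theta=0$, and $x>-C/2$ at $\theta=\frac12$. Therefore
\[Z_+\subset\{|y|<a/2,\ \theta\ne0\},\qquad Z_-\subset\{|y|<a/2,\ \theta\ne\tfrac12\}.\]
These are open rectangles of area $a$, so each compact set $Z_\pm$ lies in a smooth closed disk of area less than $a$. By \ref{f:disk}, some Hamiltonian $H_t^\pm$ on $S^2_{2a}$ moves $Z_\pm$ into the hemisphere $\{y>0\}$.

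Choose functions $\chi_\pm$ on $S^2_{2B+C}$ with disjoint supports and with $\chi_\pm=1$ near $L_\pm$. The flow of $\chi_+H_t^++\chi_-H_t^-$ preserves $L_\pm\times S^2_{2a}$ and acts on it by the flow of $H_t^\pm$ in the second factor. Its time-one map therefore moves $T$ off both $L_\pm\times K_a$.
\end{proof}

For monotone links we can reuse the torus of Section \ref{sec:packing}.

\begin{proof}[Proof of Construction \ref{t:monotone}]
Rescale so that the components of $\Sigma\setminus\ul L$, which we call regions, have area $1$. Take $T$ from Lemma \ref{l:torus} with $\eps<\min\{\frac14,a\}$. By compactness, $T\cap\{y=0\}\subset\{|x|\le\frac12-\kappa\}$ for some $0<\kappa<\frac14$.

The interior $D$ of the disk bounded by $L_1$ is a region. Let $R$ be the region on the other side of $L_1$. Since $\Sigma$ is connected and $\ul L\ne L_1$, the region $R$ also borders another circle $L_2$ of the link. By \ref{f:collar}, there is a closed annulus $N\subset R$ parallel to $L_2$ with area $1-2\kappa$.

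Every component of $\Sigma\setminus N$ contains a whole region. Indeed, one component contains $D$. If there is a second one, then $L_2$ separates $\Sigma$, and the second component contains the region across $L_2$ from $R$. So each component has area at least $1>2(\eps+\kappa)$. By \ref{f:collar}, we can attach disjoint collars of area $\eps+\kappa$ to the two sides of $N$. This gives a symplectic embedding of $\{|x|<\frac12+\eps\}$ in $\Sigma$ that sends $\{|x|\le\frac12-\kappa\}$ to $N$.

Together with the inclusion $\{|y|<\eps\}\subset S^2_{2a}$, this places $T$ in $\Sigma\times S^2_{2a}$. There it meets $\Sigma\times K_a$ only inside $N\times K_a$, so it misses $\ul L\times K_a$. Finally, $T$ is Hamiltonian isotopic to $\gamma\times K_a$, and hence to $L_1\times K_a$ by \ref{f:disk}.
\end{proof}

\section{Construction Three: Cobordisms and Lagrangians of low genus}

In both parts of this section we write down a Lagrangian immersion and then apply \ref{f:surgery}. The two parts are independent.

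\subsection{From isotopy to cobordism}

A \emph{Lagrangian cobordism} \cite{Ar,BC} between closed Lagrangians $L_0,L_1\subset X$ is a Lagrangian submanifold of $X\times\CC$ consisting of a compact part and two ends, $L_0\times(-\infty,-R]$ and $L_1\times[R,\infty)$. The rays can be bent to lie at any other heights. We call a cobordism \emph{immersed} if its compact part is only immersed. Cobordisms can be reversed and concatenated, and \ref{f:surgery} turns an immersed cobordism into an embedded one with the same ends.

Let $L$ be a closed manifold. Put $M=L\times\RR$, write $t$ for the coordinate on $\RR$, and identify $T^*L\times\CC$ with $T^*M$. Fix a smooth function $\rho:\RR\to[0,1]$ with $\rho=0$ for $t\le-1$ and $\rho=1$ for $t\ge1$. For a closed one-form $\zeta$ and a function $k$ on $L$, the graph of
\begin{equation}\label{eq:exact}
\zeta+d(\rho(t)k)
\end{equation}
is a cobordism between the graphs of $\zeta$ and $\zeta+dk$. To change the cohomology class we use the classical fold, the Lagrangian with generating function $g\xi-\xi^3/3$.

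\begin{lemma}\label{l:fold}
For every smooth map $f:L\to S^1$, there is an immersed cobordism in $T^*L\times\CC$ between the zero section and the graph of $df$.
\end{lemma}

\begin{proof}
Take two one-forms on $S^1$ with disjoint supports, each of integral $\frac12$, and let $\alpha,\alpha'$ be their pullbacks by $f$. These are closed forms with disjoint supports, and $[\alpha]=[\alpha']=\frac12[df]$. By Sard's theorem, we can choose $g:M\to\RR$ having $0$ as a regular value, such that $g<0$ on $\supp\alpha\times[-1,1]$ and $g-1$ has compact support disjoint from $\supp\alpha'\times\RR$. On the manifold
\[V=\{(m,\xi)\in M\times\RR:\xi^2=g(m)\}\]
define
\[\iota(m,\xi)=\xi\,dg+\rho(t)\,\alpha+\mathbf 1_{\{\xi>0\}}\,\alpha'\ \in\ T_m^*M.\]

The first term alone defines an immersion. Indeed, $V\to M$ is a local diffeomorphism where $\xi\ne0$; where $\xi=0$, its kernel is spanned by $\partial_\xi$, which is sent to the nonzero vertical vector $dg$. This immersion is Lagrangian because the tautological form pulls back to the closed form $\xi\,dg=2\xi^2d\xi$. Locally on $V$, the other two terms translate it by a smooth closed one-form, since $d(\rho\alpha)$ is supported in $\{g<0\}$ and $\alpha'$ vanishes near $\{g=0\}$. So $\iota$ is a Lagrangian immersion.

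For large $|t|$ we have $g=1$. Hence $\iota$ has four cylindrical ends, given by the graphs of the following forms on $L$:
\[\begin{array}{c|cc}
&t\ll0&t\gg0\\ \hline
\xi=-1&0&\alpha\\
\xi=+1&\alpha'&\alpha+\alpha'
\end{array}\]
Use \eqref{eq:exact} to change the end $\alpha'$ to $\alpha$, and the end $\alpha+\alpha'$ to $df$. Then truncate the two ends labelled $\alpha$ and join them by the product of the graph of $\alpha$ with an arc in $\CC$. The remaining ends are $0$ and $df$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cobordant}]
Cobordism is an equivalence relation and the parameter interval of an isotopy is connected. So it suffices to show that, in a Weinstein neighborhood $U\subset T^*L$ of a closed Lagrangian $L$, the graph of every sufficiently small closed form $\zeta$ is cobordant to $L$.

Fix maps $f_1,\dots,f_r:L\to S^1$ whose differentials give a basis of $H^1(L;\RR)$, and let $V_j$ be the cobordisms of Lemma \ref{l:fold}. Write $\zeta=\sum_jc_j\,df_j+dk$. The $c_j$ and $dk$ tend to zero with $\zeta$. For each $j$ with $c_j\ne0$, multiply $V_j$ by $c_j$ in the fibers of $T^*M$ and translate it by $\sum_{i<j}c_i\,df_i$. Concatenating these cobordisms and one of the form \eqref{eq:exact} gives an immersed cobordism from $L$ to the graph of $\zeta$. Each $V_j$ has compact projection to $T^*L$, so for small $\zeta$ the result lies in $U\times\CC$. Now apply \ref{f:surgery}.
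\end{proof}

\subsection{Wrapping a Klein bottle}

For $n=1$ and $\eps=0$, the surface below is the well-known visible Klein bottle \cite[Lemma 2.5]{Ev}. Wrapping it $n$ times divides its height in the second sphere by $n$.

\begin{proof}[Proof of Construction \ref{t:genus}]
Use cylindrical coordinates $(x,\varphi)$ on $S^2_\lambda$ and $(y,\theta)$ on $S^2_1$. For $t\in S^1$, let $\Gamma_t\subset S^2_\lambda$ be the great circle formed by the poles and the two meridians $2\varphi=t$. The surface
\[\mathcal K=\{(p,t)\in S^2_\lambda\times S^1:p\in\Gamma_t\}\]
is the mapping torus of a reflection of $\Gamma_0$, so it is a Klein bottle. Choose $\eps>0$ with $\frac{\lambda}{4n}+\eps<\frac12$, and define $\iota:\mathcal K\to S^2_\lambda\times S^2_1$ by
\[\iota(p,t)=\Big(p,\quad y=-\frac{x(p)}{2n}+\eps\cos2\pi t,\quad\theta=nt\Big).\]
This is well defined because $|y|<\frac12$. It is an immersion because $(p,t)\mapsto(p,nt)$ is one. It is Lagrangian because $\iota^*\omega=dx\wedge(d\varphi-\frac12dt)=0$ on the dense set where $p$ is not a pole. Its projection to $S^2_\lambda$ has degree $1$ mod $2$, and its projection to $S^2_1$ is not surjective, so it represents $\beta$.

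Suppose $\iota(p,t)=\iota(p,t')$ with $t\ne t'$. Then $p\in\Gamma_t\cap\Gamma_{t'}$ is a pole. The $y$-coordinate gives $t'=-t$, and the $\theta$-coordinate gives $2nt\in\ZZ$. So there are exactly $n-1$ double points over each pole, namely those with $\{t,t'\}=\{\pm\frac j{2n}\}$ for $1\le j\le n-1$.

At such a point, the two tangent planes are
\[T_p\Gamma_{\pm t}\ \oplus\ \RR\,\big(\mp2\pi\eps\sin(2\pi t)\,\partial_y+n\,\partial_\theta\big).\]
They are transverse, since $\Gamma_t\ne\Gamma_{-t}$ and $\sin2\pi t\ne0$.

Each surgery in \ref{f:surgery} preserves the mod $2$ class and lowers the Euler characteristic by $2$. After $2(n-1)$ surgeries we have a connected, non-orientable, embedded Lagrangian in the class $\beta$ with Euler characteristic $4-4n$. Its non-orientable genus is $4n-2$.
\end{proof}

\end{document}
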